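# Wake energy and speed of freely moving spheres at high Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds for the wake of a sphere that rises or falls freely in a Navier–Stokes liquid. They hold for weak solutions, so the flow may be turbulent, and they apply at every density ratio. If the drag is $D$ and the speed is $U$, the mean kinetic energy up to a distance $\ell$ behind the sphere is asymptotically at least $\frac34D\,(3D\ell/\pi\rho U^2)^{1/3}$. In this integrated sense no wake decays faster than the classical self-similar turbulent wake, and the constant $\frac34$ is the best that the thin-wake momentum equation allows. On an oblique path, a wake with energy of this order must contain a mean pair of counter-rotating threads. Finally, the Reynolds number measured over a fixed distance from release lies between two multiples of the Galileo number.

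## 1. Introduction

A sphere moving through a liquid at high Reynolds number leaves a long and irregular wake. Veldhuis, Biesheuvel, van Wijngaarden and Lohse [1] photographed such wakes behind rising and falling spheres, at Reynolds numbers up to 4623. They described the motion by the density ratio and the Galileo number $G$. They found two threads of opposite streamwise vorticity over much of their range, and asked whether these survive when the wake is turbulent.

For a sphere held *fixed*, the classical description of the turbulent wake goes back to Swain [2]. At a distance $\xi$ behind the sphere the width grows as $\xi^{1/3}$ and the velocities decay as $\xi^{-2/3}$, so that the energy in a length $\ell$ grows as $\ell^{1/3}$. The derivation assumes self-similarity and a closure. Its validity is disputed. Nedić *et al.* [3] and Dairay *et al.* [4] found a mean velocity decaying as $\xi^{-1}$ behind plates, and Saunders *et al.* [5] measured non-classical exponents behind a sphere. The recent bluff-body study of Liu & Sarkar [6] leaves the asymptotic exponent open.

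For *free* spheres the paths, wakes and velocities have been charted in many computations and experiments [7–10], but little has been proved at large $G$. The available rigorous results concern bodies with a prescribed motion. Finn [11] showed that a steady wake with non-zero drag has infinite energy. Drag bounds that do not deteriorate at small viscosity are known for a plate aligned with the stream [12] and for the skin-friction part of the drag [13]. For a sphere, Tilgner [14] obtained such a bound in terms of the maximum of the velocity disturbance, which is not known in advance.

How fast can a turbulent wake decay? Must it keep a double thread? Does the proportionality between Reynolds and Galileo number follow from the equations of motion? In this paper we treat these three questions without assuming a closure, self-similarity or a bound on the velocity. Theorem 1 is the main result. To our knowledge it is the first derivation of the one-third law, as an inequality, from the Navier–Stokes equations. Theorems 2 and 3 give partial answers to the other two questions.

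We test the momentum equation with a field of small strain and bound the inertial term by the kinetic energy. This device is familiar from relative-energy estimates and from the background method [15]. The closest results in spirit are the scale-invariant bounds for mixing layers of Kalinin, Menon & Wu [16] and the estimates of momentum transport across vortex sheets in [17, 18].

## 2. Mathematical details

A homogeneous sphere of diameter $d$, density $\rho_s>0$ and mass $m$ is released from rest at the origin. The liquid is unbounded and initially at rest, with density $\rho\ne\rho_s$ and viscosity $\mu=\rho\nu$. The centre of the sphere is $\mathbf x_s(t)$ and its velocity is $\mathbf V=\dot{\mathbf x}_s$. The Galileo number and the net weight $\mathbf F$ are given by

$$
G=\frac{(|\rho_s/\rho-1|\,g d^3)^{1/2}}{\nu},\qquad 
\mathbf F=\frac{\pi d^3}{6}(\rho_s-\rho)\mathbf g,\qquad 
F=|\mathbf F|=\frac{\pi}{6}\rho\nu^2G^2 . \tag{1}
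$$

We extend the velocity $\mathbf u$ into the sphere by the rigid motion. The density $\varrho$ equals $\rho_s$ in the sphere and $\rho$ outside, and $S(\mathbf u)$ denotes the symmetric part of $\nabla\mathbf u$.

Serre [19] proved that a global weak solution exists for all parameter values. We use the following standard properties of such solutions. The field $\mathbf u$ is divergence-free and belongs to $L^\infty(0,t;L^2)\cap L^2(0,t;H^1)$ for every $t$. If $\mathbf w(\mathbf x,t)$ is smooth, divergence-free, compactly supported in space and uniform in a neighbourhood of the sphere, then

$$
\frac{d}{dt}\int\varrho\,\mathbf u\cdot\mathbf w
=\int\varrho\,\big(\mathbf u\cdot\partial_t\mathbf w+\mathbf u\cdot S(\mathbf w)\mathbf u\big)
+\mu\int\mathbf u\cdot\Delta\mathbf w+\mathbf F\cdot\mathbf w(\mathbf x_s,t) \tag{2}
$$

in the time-integrated sense. Moreover, for almost every $t$,

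$$
\frac12\int\varrho|\mathbf u|^2+2\mu\int_0^t\!\!\int|S(\mathbf u)|^2\le\mathbf F\cdot\mathbf x_s(t). \tag{3}
$$

Our test fields depend smoothly on $\mathbf x_s(t)$, which is only Lipschitz. They are admissible in (2), as one sees by mollifying $\mathbf x_s$ in time.

Fix a time window $I$ of length $T$, and write $\langle\cdot\rangle$ for the average over $I$. Let the unit vector $\mathbf n$ give the mean direction of the path. We write $\mathbf x=\mathbf y+z\mathbf n$, $\mathbf x_s=\mathbf y_s+Z\mathbf n$ and $\mathbf u=\mathbf u_\perp+u_z\mathbf n$, where $\mathbf y$, $\mathbf y_s$ and $\mathbf u_\perp$ are perpendicular to $\mathbf n$. The distance behind the sphere is $\xi=Z(t)-z$.

The drag is $D=\mathbf F\cdot\mathbf n$. We assume $D\ge F/2$, so the mean path may be inclined by up to $60^\circ$. For a wake length $\ell$ we define

$$
U=\langle\dot Z^2\rangle^{1/2},\qquad 
\delta=\Big(\frac{3D\ell}{\pi\rho U^2}\Big)^{1/3},\qquad 
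E(\ell)=\Big\langle\frac12\int_{\xi<\ell}\varrho|\mathbf u|^2\Big\rangle , \tag{4}
$$

and suppose $U>0$. If the axial speed is constant, $U$ is the terminal velocity. The energy $E(\ell)$ includes that of the sphere.

The range that we consider is specified by a small number $\varepsilon$:

$$
d\le\varepsilon\delta,\qquad \delta\le\varepsilon\ell,\qquad 
\nu\ell\le\varepsilon U\delta^2,\qquad \ell\le\varepsilon UT, \tag{5}
$$

$$
|\mathbf y_s(t)-\mathbf y_s(t')|\le\varepsilon\big(\delta+|Z(t)-Z(t')|\big)\qquad(t,t'\in I). \tag{6}
$$

The conditions (5) say that the wake scale $\delta$ is large compared with the sphere and small compared with $\ell$, that the local Reynolds number is high, and that the window is long. In terms of $\theta=(D/\rho U^2)^{1/2}$ the first three read

$$
\max(\theta,\,d^3/\theta^2)\ll\ell\ll G^3\theta .
$$

In the experiments of [1], $\theta$ is about $d/2$. This is therefore the usual range $1\ll\ell/d\ll G^3$ of the turbulent far wake.

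Condition (6) says that the path is nearly straight on the scale $\delta$. Once $\delta/d$ is large it holds for zigzags and helices with an amplitude of a few diameters. It also holds for wandering paths whose lateral displacement grows as the square root of the distance travelled.

We shall need a smooth centreline. For $j=1,2$ put

$$
Y_j^0(z)=\min_{t\in I}\,\big[y_{s,j}(t)+\varepsilon|z-Z(t)|\big].
$$

This function is $\varepsilon$-Lipschitz, and (6) gives $y_{s,j}(t)-\varepsilon\delta\le Y^0_j(Z(t))\le y_{s,j}(t)$. Mollifying on the scale $\delta$, we obtain a curve $\mathbf Y(z)$ with

$$
|\mathbf y_s(t)-\mathbf Y(Z(t))|\le C\varepsilon\delta,\qquad 
|\mathbf Y^{(i)}|\le C\varepsilon\delta^{1-i}\quad(i=1,2,3). \tag{7}
$$

We write $\tilde{\mathbf y}=\mathbf y-\mathbf Y(z)$ for the position relative to this curve.

## 3. Results

### The energy of the wake

**Theorem 1.** *For every $\eta>0$ there is an $\varepsilon>0$, depending only on $\eta$, such that every weak solution satisfying (5) and (6) has*

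$$
E(\ell)\ \ge\ \Big(\frac34-\eta\Big)D\delta=\Big(\frac34-\eta\Big)\,D\,\Big(\frac{3D\ell}{\pi\rho U^2}\Big)^{1/3}. \tag{8}
$$

For a vertical mean path and $Re=Ud/\nu$, the width in (8) is $\delta=d\,(G^2\ell/2Re^2d)^{1/3}$. Thus rising and falling spheres with the same $G$ and $Re$ obey the same bound.

*Proof.* Since $E\ge mU^2/2$, there is nothing to prove if $mU^2\ge2D\delta$. By (4) and (5) we may therefore assume

$$
m\le\tfrac{2\pi}{3}\rho\,\delta^4/\ell\le C\rho\,\delta^2\ell . \tag{9}
$$

*Step 1: profiles.* Fix a small $\beta>0$. Choose three smooth, compactly supported functions:

- $\chi$ on $(-\infty,1)$, with $0\le\chi\le1$, $\chi=1$ near $0$ and $\int\chi'^2\le1+\beta$;
- a radial $\phi$ on $\mathbb R^2$, with $\phi=1$ near $0$, $|\nabla\phi|\le1+\beta$, $\int\phi=0$ and $\int\phi^2\le\pi/6+\beta$;
- $\kappa$ on the interior of $I$, with $0\le\kappa\le1$, $\langle\kappa\rangle\ge1-\beta$ and $|\dot\kappa|\le C/T$.

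For $\chi$, smooth a tent that rises very slowly to its peak at $0$ and falls linearly to zero at $1$. For $\phi$, let $\phi_0$ be the cone $(1-|\mathbf y|)_+$, smoothed and with its tip flattened. Take $\phi_0(\mathbf y)-N^{-2}\phi_0(\mathbf y/N)$ with $N$ large, and normalize it to equal $1$ at the origin. Because $\phi$ is radial and has zero integral, $\phi=\operatorname{div}\boldsymbol\Psi$ for a smooth, compactly supported radial field $\boldsymbol\Psi$.

From now on $C$ depends only on $\beta$. The function $\chi$ and its derivatives are evaluated at $\xi/\ell$, and $\phi$, $\nabla\phi$, $\boldsymbol\Psi$ at $\tilde{\mathbf y}/\delta$.

*Step 2: the test field.* Put

$$
\mathbf w_0=\big(\mathbf n+\mathbf Y'(z)\big)\chi\phi+\frac{\delta}{\ell}\,\chi'\,\boldsymbol\Psi .
$$

This field is divergence-free, because $\partial_z(\chi\phi)=-\chi'\phi/\ell-\chi\mathbf Y'\cdot\nabla\phi/\delta$. It is supported in a tube $\mathcal T\subset\{\xi<\ell\}$ of volume at most $C\delta^2\ell$. For small $\varepsilon$, (5) and (7) show that $\mathbf w_0=\mathbf n+\mathbf Y'(z)$ in the ball $B=\{|\mathbf x-\mathbf x_s|<d\}$.

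To make the field uniform on the sphere, take a cut-off $\zeta((\mathbf x-\mathbf x_s)/d)$ that is supported in $B$ and equals $1$ near the sphere. Set

$$
\mathbf P=\mathbf Y(z)-\mathbf Y(Z)-(z-Z)\mathbf Y'(Z),\qquad 
\mathbf c=\operatorname{curl}(\zeta\,\mathbf P\times\mathbf n),\qquad 
\mathbf w=\mathbf w_0-\mathbf c .
$$

Since $\operatorname{curl}(\mathbf P\times\mathbf n)=\mathbf Y'(z)-\mathbf Y'(Z)$, we have $\mathbf w=\mathbf n+\mathbf Y'(Z)$ near the sphere, as required. In $B$ we have $|\partial_z^i\mathbf P|\le C\varepsilon d^{2-i}/\delta$ for $i\le3$, and $\partial_t\mathbf P=-(z-Z)\mathbf Y''(Z)\dot Z$. Hence

$$
|\mathbf c|\le C\varepsilon d/\delta,\quad|\nabla\mathbf c|\le C\varepsilon/\delta,\quad
|\Delta\mathbf c|\le C\varepsilon/(d\delta),\quad|\partial_t\mathbf c|\le C\varepsilon|\mathbf V|/\delta . \tag{10}
$$

Write $f=-\chi'\phi/\ell$. Differentiating, and using (5), (7) and (10), we find in $\mathcal T$

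$$
\begin{aligned}
\partial_t\mathbf w_0&=-\dot Zf\,\mathbf n+O(\varepsilon|\dot Z|/\ell),\\
\mathbf u\cdot S(\mathbf w)\mathbf u&=\delta^{-1}\chi\,u_z\,\mathbf u_\perp\cdot\nabla\phi+O(\varepsilon|\mathbf u|^2/\delta),\\
|\Delta\mathbf w_0|&\le C/\delta^2 .
\end{aligned}\tag{11}
$$

Inside the sphere $\nabla\mathbf w=0$ and $\partial_t\mathbf w=\mathbf Y''(Z)\dot Z$.

*Step 3: the momentum balance.* Use $\kappa\mathbf w$ in (2) and average over $I$. The force term is at least $(1-\beta-C\varepsilon)D$. The leading terms of (11) contribute $\rho\langle\kappa J\rangle$, where

$$
J=\int_\Omega\big(\dot Zf\,u_z-\delta^{-1}\chi\,u_z\,\mathbf u_\perp\cdot\nabla\phi\big)
$$

and $\Omega$ is the liquid in $\{\xi<\ell\}$.

To estimate the other terms, put $A^2=\rho U^2\delta^2/\ell=3D/(\pi\delta)$. Then $A\sqrt E\le D+E/\delta$. We use the Cauchy–Schwarz inequality in space and time.

(a) By (9) and $1/T\le\varepsilon U/\ell$, the term with $\dot\kappa$ is at most $CT^{-1}\sqrt E\,(\rho\delta^2\ell+m)^{1/2}\le C\varepsilon A\sqrt E$.

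(b) The remainder in $\partial_t\mathbf w_0$ gives at most $C\varepsilon\rho\ell^{-1}\langle|\dot Z|\int_{\mathcal T\cap\Omega}|\mathbf u|\rangle\le C\varepsilon A\sqrt E$.

(c) The remainder in the strain gives at most $C\varepsilon E/\delta$.

(d) The viscous term involves only the liquid. By (10), (11) and $\nu\ell\le\varepsilon U\delta^2$, it is at most $C\nu(\rho E)^{1/2}(\ell^{1/2}+d^{1/2})/\delta\le C\varepsilon A\sqrt E$.

(e) Inside the sphere, $\partial_t\mathbf w$ gives at most $C\varepsilon\langle m|\mathbf V|^2\rangle/\delta\le C\varepsilon E/\delta$.

(f) There remains $\partial_t\mathbf c$ in the liquid shell $B\cap\Omega$. The identities $\int\mathbf u\cdot\nabla[\zeta\,(\mathbf x-\mathbf x_s)_j]=0$ give $d^3|\mathbf V|\le C\int_{B\cap\Omega}|\mathbf u|$. Therefore $|\mathbf V|\int_{B\cap\Omega}|\mathbf u|\le C\int_{B\cap\Omega}|\mathbf u|^2$, and by (10) this term is also at most $C\varepsilon E/\delta$.

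Together these estimates give

$$
(1-\beta)D\le\rho\langle\kappa J\rangle+C\varepsilon\,(D+E/\delta). \tag{12}
$$

*Step 4: completing the square.* Let $\delta_1=\delta/(1+\beta)$ and $u_*=\delta_1\dot Zf$. In the second term of $J$ write $u_z=(u_z-u_*)+u_*$. Since $|\chi\nabla\phi|/\delta\le1/\delta_1$, we have pointwise

$$
\dot Zfu_z-\frac{\chi}{\delta}(u_z-u_*)\,\mathbf u_\perp\cdot\nabla\phi
\le\frac{2u_*u_z+(u_z-u_*)^2+|\mathbf u_\perp|^2}{2\delta_1}
=\frac{|\mathbf u|^2+u_*^2}{2\delta_1}. \tag{13}
$$

The part of the integrand that is left over is

$$
-\frac{\chi}{\delta}\,u_*\,\mathbf u_\perp\cdot\nabla\phi=\frac{\delta_1\dot Z}{\ell}\,\mathbf u_\perp\cdot\nabla_{\mathbf y}\Pi,
\qquad\Pi=\tfrac12\chi\chi'\phi^2 .
$$

It is not small pointwise, but its integral is small. Indeed $\Pi$ has compact support in $\Omega$, so incompressibility gives

$$
\int\mathbf u_\perp\cdot\nabla_{\mathbf y}\Pi=-\int u_z\,\partial_z\Pi ,
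$$

and $|\partial_z\Pi|\le C\varepsilon/\delta$. This term is therefore bounded as in (b).

Finally, $\int f^2\le(1+\beta)(\pi/6+\beta)\,\delta^2/\ell$ and $\rho U^2\delta^3/\ell=3D/\pi$, so

$$
\frac{\rho}{2\delta_1}\Big\langle\int u_*^2\Big\rangle=\frac{\rho\,\delta_1U^2}{2}\int f^2\le\frac D4+\frac{\beta D}{2}.
$$

We insert these estimates in (12) and use $\kappa\le1$. The result is

$$
\Big(\frac34-\frac{3\beta}{2}-C\varepsilon\Big)D\le(1+\beta+C\varepsilon)\,\frac E\delta .
$$

Choosing first $\beta$ and then $\varepsilon$ proves (8). ∎

The proof uses only the momentum balance. With $\mathbf Y=0$ and long averaging times it applies equally to a sphere towed at constant speed, with $D$ the mean drag.

### Sharpness and comparison with proposed decay laws

Consider the thin-wake equations for the mean axial velocity $\bar u(\xi,\mathbf y)$ and the Reynolds shear stress $\mathbf q=\overline{u_z'\mathbf u_\perp'}$:

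$$
U\partial_\xi\bar u+\operatorname{div}_{\mathbf y}\mathbf q=0,\qquad\rho U\int\bar u\,d\mathbf y=D . \tag{14}
$$

A stress $\mathbf q$ requires a fluctuation energy of at least $\rho|\mathbf q|$ per unit volume. Equality holds for $(u_z',\mathbf u_\perp')=\pm(|\mathbf q|^{1/2},|\mathbf q|^{-1/2}\mathbf q)$, with the two signs equally likely.

For any non-decreasing width $b(\xi)$ with $b(0)=0$, equations (14) are solved by

$$
\bar u=\frac{3D}{\pi\rho Ub^2}\Big(1-\frac{|\mathbf y|}{b}\Big)_+,\qquad\mathbf q=U\frac{b'}{b}\,\mathbf y\,\bar u .
$$

The energy per unit length of this solution is

$$
\rho\int\big(\tfrac12\bar u^2+|\mathbf q|\big)\,d\mathbf y=\frac{D\delta^3}{4\ell b^2}+\frac{Db'}{2}.
$$

Take $b=\delta\min\{1,(\xi/\xi_0)^{1/3}\}$ with $0<\xi_0\le\ell$. Integration over $0<\xi<\ell$ gives

$$
E(\ell)=\Big(\frac34+\frac{\xi_0}{2\ell}\Big)D\delta . \tag{15}
$$

We may choose $\delta\ll\xi_0\ll\ell$. Hence the constant $\frac34$ cannot be improved using only (14) and the positivity of the Reynolds stress tensor. The choice $\xi_0=\ell$ gives a wake with Swain's scaling, for which $E=\frac54D\delta$ at every $\ell$. These are solutions of the averaged equations. We do not claim that a Navier–Stokes flow attains the bound.

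Theorem 1 restricts the possible decay laws. Suppose that $E(\ell)\le K D\theta\,(\ell/\theta)^\gamma$ with $\gamma<1/3$. At any $\ell$ where (8) applies with $\eta=1/4$, it follows that

$$
(\ell/\theta)^{1/3-\gamma}\le2(\pi/3)^{1/3}K .
$$

Such a law must therefore fail beyond a distance that does not grow with $G$ at fixed $K$. In particular, a wake of width $\xi^{1/2}$ in which *all* velocities decay as $\xi^{-1}$ cannot persist at high local Reynolds number. If the mean velocity decays that fast, the fluctuations must decay more slowly. This agrees with the non-equilibrium theory of [4], in which the turbulent energy scales as the shear stress and $E$ grows as $\ell^{1/2}$.

### The double thread

Write $\mathbf F=D\mathbf n+F_L\mathbf e_1$, where $F_L\ge0$ is the mean lift and $(\mathbf e_1,\mathbf e_2,\mathbf n)$ is a right-handed orthonormal basis. Fix a smooth weight $h\ge0$ of unit integral, supported in $(\frac12,1)$. With $\kappa$ as in Step 1, define the mean streamwise vorticity about the centreline by

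$$
\bar\omega(\mathbf y)=\Big\langle\kappa\,\frac{\dot Z}{U}\int h\Big(\frac\xi\ell\Big)\,\omega_z\big(\mathbf Y(z)+\mathbf y,z,t\big)\,\frac{dz}{\ell}\Big\rangle ,
\qquad\omega_z=\mathbf n\cdot\operatorname{curl}\mathbf u .
$$

Fix also a smooth function $0\le\sigma\le1$ that is supported in the unit disc and equals $1$ near the origin.

**Theorem 2.** *Given $K\ge1$ and $\eta>0$, there are $k\ge1$, $\varepsilon>0$ and a time weight $\kappa$ with the following property. If (5) and (6) hold and $E(\ell)\le KD\delta$, then for $R=k\delta$*

$$
\Big|\rho U\!\int y_2\,\sigma(\mathbf y/R)\,\bar\omega\,d\mathbf y-F_L\Big|\le\eta D,\qquad
\Big|\rho UR\!\int\sigma(\mathbf y/R)\,\bar\omega\,d\mathbf y\Big|\le\eta D. \tag{16}
$$

*If $F_L\ge4\eta D$, then the positive and the negative part of $\bar\omega$ each have circulation at least $F_L/(4\rho UR)$ in the disc $|\mathbf y|<R$.*

*Proof.* Let $\psi$ be either $y_2\sigma(\mathbf y)$ or $\sigma(\mathbf y)$. Take a smooth, compactly supported $\chi$ with $0\le\chi\le1$, $\chi=1$ near $0$, $\chi'=-h$ on $(0,\infty)$ and $\int_{-\infty}^0\chi'^2\le\beta$. Put

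$$
\mathbf w=\chi(\xi/\ell)\,(\nabla\psi)(\tilde{\mathbf y}/R)\times\mathbf n .
$$

This field is divergence-free. For small $\varepsilon$ it is constant near the sphere, where $\mathbf F\cdot\mathbf w=F_L\,\partial_2\psi(0)$.

Use $\kappa\mathbf w$ in (2). After an integration by parts in $\mathbf y$, the part of $-\rho\langle\kappa\int\mathbf u\cdot\partial_t\mathbf w\rangle$ coming from $\xi>0$ is exactly $\rho UR\int\psi(\mathbf y/R)\,\bar\omega\,d\mathbf y$.

In the remaining estimates $C_0$ depends only on $\sigma$, while $C$ may also depend on $h$, $k$, $\beta$ and $K$.

- The part coming from $\xi<0$ is at most $C_0k\sqrt\beta\,A\sqrt E\le C_0k\sqrt{\beta K}\,D$.
- Since $|\nabla\mathbf w|\le C_0/R+C\varepsilon/\delta$, the strain term is at most $(C_0K/k+C\varepsilon)D$.
- We have $|\Delta\mathbf w|\le C/\delta^2$, and $mU^2\le2KD\delta$ gives $m\le C\rho\delta^2\ell$. As in (a) and (d), the $\dot\kappa$ term and the viscous term are then at most $C\varepsilon D$.
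- Replacing $\langle\kappa\rangle F_L$ by $F_L$ costs at most $2\beta D$.

Choosing $k$, then $\beta$, then $\varepsilon$ gives (16).

For the last statement, note that $0\le(R\pm y_2)\,\sigma(\mathbf y/R)\le2R$. By (16),

$$
\pm\rho U\int(R\pm y_2)\,\sigma(\mathbf y/R)\,\bar\omega\,d\mathbf y\ge F_L-2\eta D\ge F_L/2 ,
$$

and the two circulation bounds follow. ∎

The relation between lift and the moment of the vorticity over an entire cross-plane is classical [20]. Theorem 2 adds that this moment is carried within a few multiples $k$ of the classical wake width, however irregular the flow may be, with $k$ independent of the Reynolds number. For a zigzag about the vertical, $F_L=0$ and the mean moment is negligible on this scale, which is consistent with the crossing of the threads seen in [1]. The theorem concerns the averaged vorticity and does not describe individual vortex tubes.

### The speed of the sphere

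The same mechanism bounds the speed from below, with no assumption on the path. Let $T_L$ be the first time at which $|\mathbf x_s|=L$, and let $Re_L=Ld/(\nu T_L)$.

**Theorem 3.** *There is an absolute constant $c>0$ such that, for all $G\ge1$, $\Gamma=\rho_s/\rho$ and $\lambda=L/d\ge1$, every weak solution satisfies*

$$
c\,G\Big(\frac{\lambda}{\Gamma+\lambda^3}\Big)^{1/2}\le Re_L\le G\Big(\frac{\lambda}{2\Gamma+1}\Big)^{1/2}. \tag{17}
$$

*Proof.* The upper bound is the classical added-mass estimate. By Kelvin's minimum energy theorem the total kinetic energy is at least $\frac12M|\mathbf V|^2$, with $M=(\Gamma+\frac12)\pi\rho d^3/6$. Then (3) gives $|\mathbf V|^2\le2F|\mathbf x_s|/M$. Hence $|\mathbf x_s|\le Ft^2/2M$, which is the stated bound.

For the lower bound, fix a smooth, compactly supported, divergence-free field $\mathbf W$ equal to $\mathbf F/F$ in the unit ball. Put $\mathbf w=\mathbf W(\mathbf x/k_0L)$ with $k_0=2+4\sup|S(\mathbf W)|$. For $t<T_L$ this field is uniform near the sphere. By (3), the kinetic energy and the total dissipation are then at most $FL$.

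Integrate (2) from $0$ to $t$. The strain term is at most $2FLt\sup|S(\mathbf w)|\le Ft/2$. The viscous term equals $-2\mu\iint S(\mathbf u):S(\mathbf w)$, so its modulus is at most

$$
(FL)^{1/2}(C\mu tL)^{1/2}\le Ft/4+C\mu L^2 .
$$

Hence, for almost every $t<T_L$,

$$
\tfrac14Ft\le(2FL)^{1/2}(m+C\rho L^3)^{1/2}+C\mu L^2 .
$$

By (1), the last term is at most $C(F\rho L^4)^{1/2}$ when $G\ge1$. Therefore $T_L$ is finite and $T_L\le C\,[L(m+\rho L^3)/F]^{1/2}$. With (1) this is the lower bound in (17). ∎

At fixed $L/d$ and density ratio, $Re_L$ is thus of order $G$, as Newton's drag law predicts. For $\lambda^3\le\Gamma+1$ the two sides of (17) differ only by an absolute factor, so the dependence on both control parameters is determined there. The lower bound weakens as $L$ grows, and it gives no information on the terminal velocity.

## 4. Conclusions

The momentum balance alone forces the wake of a freely moving sphere to store at least the energy $\frac34D(3D\ell/\pi\rho U^2)^{1/3}$, up to an error that vanishes in the far-wake range. The bound is uniform in the density ratio and covers zigzagging, helical and wandering paths. It identifies the classical turbulent wake as the fastest possible decay of the integrated energy, and its constant is optimal for the thin-wake equations. On an oblique path, a wake with energy of this order keeps a mean double thread at arbitrarily high Reynolds number. Over a fixed distance from release, the Reynolds number is of the order of the Galileo number.

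Theorems 1 and 2 are asymptotic, and their range lies farther downstream than the photographs in [1]. They do not explain the kinks or the onset of zigzagging. A matching upper bound for the wake energy, and a lower bound of order $G$ for the terminal Reynolds number, remain open.
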